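# Conservative Extensions in Description Logics with Transitive and Inverse Roles

Claude

*Autonomous unpublished manuscript*

**Abstract.** An extension of an ontology is conservative if it has no new consequences in the old vocabulary. This notion underlies safe reuse, module extraction and forgetting. It is known to be decidable for $\mathcal{ALCQI}$ and undecidable once nominals are added. We show that it is undecidable for $\mathcal{SHIQ}$, and already for $\mathcal{SHI}$, which has neither nominals nor number restrictions. The same holds for safety, for being a module, and for the existence of uniform interpolants. The proof places new transitive roles below an old role. If no new role lies below an old one, and only roles without proper sub-roles are counted, then conservativity is 2ExpTime-complete and the existence of uniform interpolants is decidable. This covers all of $\mathcal{SIQ}$.

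## 1 Motivation

Description Logics (DLs) are used to write ontologies, and large ontologies are rarely written in one piece. They are extended, merged and cut into modules, and after each such step one wants to know whether the meaning of the existing terms has changed. Formally, this asks whether one ontology is a *conservative extension* of another [6].

The logic for which the question most needs an answer is $\mathcal{SHIQ}$. Horrocks, Sattler and Tobies [8] gave a practical satisfiability algorithm for this combination of transitive roles, inverse roles, role hierarchies and number restrictions, and it became the core of the ontology language OWL.

Conservativity is 2ExpTime-complete for $\mathcal{ALC}$ [6] and $\mathcal{ALCQI}$, and undecidable for $\mathcal{ALCQIO}$ [11]. It is decidable for the modal logic S4 [7] and the two-variable guarded fragment, but not for the full guarded fragment [9]. Cuenca Grau et al. [3] based their theory of modular reuse on the derived notion of *safety*. They proved it undecidable in the presence of nominals and left open whether it is decidable for $\mathcal{SHIQ}$. The existence of *uniform interpolants*, the results of forgetting symbols, is decidable for $\mathcal{ALC}$ [12]. To our knowledge, none of these problems has been settled for $\mathcal{SHIQ}$. Decidability might be expected, since satisfiability in $\mathcal{SHIQ}$ can be decided on trees.

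This paper settles them. Firstly, we extend decidability to transitive roles. Conservativity is 2ExpTime-complete for $\mathcal{SIQ}$, that is, $\mathcal{SHIQ}$ without role hierarchies. The algorithm also handles $\mathcal{SHI}$, provided that no new role is made a sub-role of an old one.

Secondly, we show that the existence of uniform interpolants is decidable in the same setting.

Finally, and this is the main result, we show that **conservativity, safety, being a module and the existence of uniform interpolants are all undecidable for $\mathcal{SHI}$**. They remain so for every first-order DL containing it, including $\mathcal{SHIQ}$ and the logic $\mathcal{SHIF}$ behind OWL Lite. The proof, in Section 4, is independent of Section 3.

## 2 Preliminaries

We use the standard syntax and semantics of $\mathcal{SHIQ}$ [8].

**Definition 2.1.** A *role* is a role name $R$ or its inverse $R^-$, and $\mathrm{Inv}$ exchanges the two. *Concepts* are built from concept names using the Boolean connectives, $\exists R.C$, $\forall R.C$, and number restrictions $(\geqslant n\,R\,C)$ and $(\leqslant n\,R\,C)$, with $n$ in binary. An *ontology* is a finite set of *axioms*. These are concept inclusions $C\sqsubseteq D$ and *role axioms* $R\sqsubseteq S$ and $\mathrm{Trans}(R)$.

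The *sub-role* relation $\sqsubseteq^*$ is the reflexive-transitive closure of the role inclusions and their inverses. A role is *transitive* if it or its inverse is declared so. Number restrictions may only use roles without transitive sub-roles. When several ontologies are considered together, this refers to their union.

$\mathcal{SHI}$ has no number restrictions, $\mathcal{SIQ}$ has no role inclusions, and $\mathcal{ALCQI}$ has no role axioms. $\mathcal{ALC}$ has no role axioms, number restrictions or inverses.

A *signature* is a finite set of concept and role names, and $\mathrm{sig}(\mathcal O)$ is the set of names in $\mathcal O$.

**Definition 2.2** ([3, 11, 12]). Let $\mathcal L$ be a DL and $\Sigma$ a signature.

1. $\mathcal O_2\supseteq\mathcal O_1$ is a *conservative extension* of $\mathcal O_1$ if every $\mathcal L$-axiom over $\mathrm{sig}(\mathcal O_1)$ entailed by $\mathcal O_2$ is entailed by $\mathcal O_1$.
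2. $\mathcal M\subseteq\mathcal O$ is a *$\Sigma$-module* of $\mathcal O$ if, for every $\mathcal L$-ontology $\mathcal P$ with $\mathrm{sig}(\mathcal P)\cap\mathrm{sig}(\mathcal O)\subseteq\Sigma$, the ontologies $\mathcal P\cup\mathcal O$ and $\mathcal P\cup\mathcal M$ entail the same $\mathcal L$-axioms over $\mathrm{sig}(\mathcal P)$. If $\emptyset$ is a $\Sigma$-module, then $\mathcal O$ is *safe* for $\Sigma$.
3. A *uniform $\Sigma$-interpolant* of $\mathcal O$ is an $\mathcal L$-ontology over $\Sigma$ that entails the same $\mathcal L$-axioms over $\Sigma$ as $\mathcal O$.

The failure of an axiom can be expressed by a concept. With a fresh concept name $X$, put
$$\begin{aligned}
\mathrm{viol}(C\sqsubseteq D)&=C\sqcap\neg D,\\
\mathrm{viol}(R\sqsubseteq S)&=\exists R.X\sqcap\forall S.\neg X,\\
\mathrm{viol}(\mathrm{Trans}(R))&=\exists R.\exists R.X\sqcap\forall R.\neg X .
\end{aligned}$$
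An interpretation violates $\alpha$ iff $\mathrm{viol}(\alpha)$ is non-empty for some choice of $X$. Entailment of axioms thus reduces to unsatisfiability, which is in ExpTime for $\mathcal{SHIQ}$ [15].

## 3 Deciding Conservativity for $\mathcal{SI}$ Logics

In this section, we describe the consequences of an ontology in a given signature by an infinite sequence of axioms. We then decide properties of the whole sequence.

**Definition 3.1.** Let $\mathcal O$ be a $\mathcal{SHIQ}$-ontology, $\Sigma$ a signature and $\mathbf Q$ a set of role names. The symbols in $\Sigma$ and their inverses are *old*, and all others are *new*. The roles in $\mathbf Q$ and their inverses are *counted*. The triple $(\mathcal O,\Sigma,\mathbf Q)$ is *admissible* if

1. every sub-role of an old role is old, and
2. all number restrictions in $\mathcal O$ use counted roles, and counted roles are not transitive and have no sub-roles but themselves.

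$\mathcal L_{\mathbf Q}$ is $\mathcal{SHIQ}$ with number restrictions on counted roles only.

For $\mathcal{SIQ}$, we let $\mathbf Q$ consist of the non-transitive role names, and then every $\Sigma$ is admissible. For $\mathcal{SHI}$, we take $\mathbf Q=\emptyset$, and only Condition 1 remains. We fix an admissible triple and write $\mathcal O_\Sigma$ for the set of role axioms in $\mathcal O$ that use only old roles.

Concepts are assumed to be in negation normal form, and ${\sim}D$ is the normal form of $\neg D$. On counted roles, we write $\exists$ and $\forall$ as number restrictions. The *closure* of a set of concepts is its least superset closed under subconcepts, under $\sim$, and under passing from $\forall S.D$ to $\forall T.D$ for transitive $T\sqsubseteq^*S$. Let $\mathrm{cl}(\mathcal O)$ be the closure of the old concept names and the concepts ${\sim}C\sqcup D$ with $C\sqsubseteq D\in\mathcal O$.

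**Definition 3.2.** A *type* is the set of concepts in $\mathrm{cl}(\mathcal O)$ that hold at some element of some model of $\mathcal O$. We write $t\to_R s$ if the following holds for $(t,R,s)$, and likewise for $(s,\mathrm{Inv}(R),t)$: whenever $\forall S.D\in t$ and $R\sqsubseteq^*S$, we have $D\in s$, and $\forall T.D\in s$ for all transitive $T$ with $R\sqsubseteq^*T\sqsubseteq^*S$.

A *tree tableau* for $\mathcal O$ is a rooted tree with a type $t(v)$ at each node and a role $\lambda(v,w)=\mathrm{Inv}(\lambda(w,v))$ for all adjacent $v,w$. We call $w$ a $\lambda(v,w)$-*neighbour* of $v$, and require:

- **(a)** $t(v)\to_{\lambda(v,w)}t(w)$;
- **(b)** if $\exists R.D\in t(v)$, then $v$ has an $R$-neighbour whose type contains $D$;
- **(c)** if $(\bowtie n\,R\,D)\in t(v)$, where $\bowtie$ is $\leqslant$ or $\geqslant$, then the number of such neighbours is $\bowtie n$.

The *induced interpretation* reads concept names off the types. It puts $(v,w)$ into $S$ if $\lambda(v,w)\sqsubseteq^*S$, or if, for some transitive $T\sqsubseteq^*S$, there is a non-empty walk from $v$ to $w$ whose labels are all sub-roles of $T$.

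By Condition 2, a counted role is interpreted by exactly the edges labelled with it. The usual induction for tableaux [8] therefore shows that each node satisfies its type, and that the induced interpretation is a model of $\mathcal O$.

Conversely, a model $\mathcal I$ can be *unravelled* at any $x_0$ into a tree tableau. Its nodes are the sequences $x_0R_1x_1\dots R_nx_n$ with $(x_{i-1},x_i)\in R_i^{\mathcal I}$ and $(R_{i+1},x_{i+1})\ne(\mathrm{Inv}(R_i),x_{i-1})$. The $R$-neighbours of such a node correspond bijectively to the $R$-successors of $x_n$.

### 3.1 The consequences in the old vocabulary

Given an interpretation $\mathcal I$ of $\Sigma$, we try to build a tree tableau for $\mathcal O$ whose nodes imitate elements of $\mathcal I$. As in type elimination, we discard in stages the attempts that must fail.

**Definition 3.3.** A *position at $x$* is a pair $(x,t)$, or a tuple $(x,t,S,y,t')$ where $S$ is old and counted and $(x,y)\in S^{\mathcal I}$. Here $t$ and $t'$ are types. The second form records that the $S$-successor $y$ has already received the type $t'$.

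Let $X_0=\emptyset$. A position $\pi$ with first components $x,t$ is in $X_{n+1}$ iff one of the following holds.

- **(E1)** $x$ and $t$ disagree on an old concept name.
- **(E2)** For some old uncounted $R$ and some $R$-successor $z$ of $x$, we have $(z,s)\in X_n$ whenever $t\to_Rs$.
- **(E3)** For some $\exists R.D\in t$ with $R$ old, we have $(z,s)\in X_n$ for all $R$-successors $z$ of $x$ and all $s\ni D$ with $t\to_Rs$.
- **(E4)** For some old counted $S$, there is no map $\sigma$ from the $S$-successors of $x$ to types that meets the number restrictions on $S$ in $t$ and satisfies, for all $z$,
$$t\to_S\sigma(z)\quad\text{and}\quad(z,\sigma(z),\mathrm{Inv}(S),x,t)\notin X_n .$$
If $\pi=(x,t,S,y,t')$, then $y$ is *exempt* from the displayed requirement, and we demand $\sigma(y)=t'$ instead.

The conditions are monotone in $X_n$, so $X_0\subseteq X_1\subseteq\cdots$.

**Lemma 3.4.** For each $n$, one can compute an $\mathcal L_{\mathbf Q}$-concept $E_n$ over $\Sigma$ that holds at $x$ iff $(x,t)\in X_n$ for all types $t$.

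*Proof.* We construct finite sets $\Phi_n$ of concepts such that membership of a position in $X_n$ depends on its elements only through the concepts of $\Phi_n$ that they satisfy. Let $\Phi_0=\emptyset$, and call the Boolean atoms over $\Phi_n$ *cells*.

Conditions (E2) and (E3) depend on which cells contain an $R$-successor of $x$. Condition (E4) depends on the cells of $x$ and $y$ and on the number of $S$-successors in each cell. Let $N$ be the largest number in $\mathrm{cl}(\mathcal O)$ and $p$ the number of types. If a cell has at least $(N+1)p$ non-exempt successors, then $\sigma$ uses some type more than $N$ times on it. We can adapt $\sigma$ to any other size of at least $(N+1)p$: keep up to $N+1$ uses of each type, and fill up with the frequent one.

It therefore suffices to add to $\Phi_n$ the old concept names and the concepts $\exists R.K$ and $(\geqslant j\,S\,K)$, for cells $K$ and $j\le(N+1)p+1$. ∎

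**Lemma 3.5.** The ontology $\mathcal O$ and the set $\mathcal O_\Sigma\cup\{E_n\sqsubseteq\bot\mid n\in\mathbb N\}$ entail the same $\mathcal L_{\mathbf Q}$-axioms over $\Sigma$.

*Proof.* In a model of $\mathcal O$, induction shows that a position giving its elements their actual types is in no $X_n$. Hence $\mathcal O\models E_n\sqsubseteq\bot$.

For the converse, we first treat concept inclusions. Let $\mathcal I\models\mathcal O_\Sigma$, and let $x_0$ satisfy a concept $C$ over $\Sigma$ but no $E_n$. We show that $C$ is satisfiable w.r.t. $\mathcal O$. By Condition 1, the closure of $C$ uses only old symbols, and $\mathcal O_\Sigma$ generates $\sqsubseteq^*$ on old roles. Let $\tau(x)$ be the set of concepts in this closure that hold at $x$.

The *profile* of a position results from replacing its elements by their $\tau$-values. The sets $K_n$ of profiles of positions outside $X_n$ are finite and decreasing. Fix $n$ with $K_n=K_{n+1}$.

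We build a tree labelled by $K_n$, starting with the profile of some $(x_0,t)\notin X_n$. At each node, choose a position outside $X_{n+1}$ that has the node's profile. Since it violates (E2)–(E4), we obtain positions outside $X_n$:

- one for each old uncounted $R$ and each $R$-successor;
- one for each existential restriction on an old role in its type;
- one for each old counted $S$ and each non-exempt $S$-successor.

Add a child with the profile of each of them, and label the edge with the role concerned. If a node is entered by a counted edge, its parent has the $\tau$-value and the type of the exempt successor, and takes its place. Hence both the $\tau$-values and the types satisfy (a)–(c) for old roles. They agree on old concept names because (E1) fails.

For each node, now take a tree tableau for $\mathcal O$ whose root has the node's type. Delete the subtrees attached to that root by old roles, and identify the root with the node. The result is a tree tableau for $\mathcal O$. By Condition 1, no old role connects an original node with an added one. Thus the original nodes satisfy their $\tau$-values, and the root satisfies $C$.

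It remains to treat role axioms. Let $\mathcal O\models R\sqsubseteq S$ with $R,S$ old. If $\mathcal O\models\exists R.\top\sqsubseteq\bot$, then this concept inclusion implies the axiom. Otherwise, some unravelling has an edge labelled $R$. It lies in $S$ only if $R\sqsubseteq^*S$, so $\mathcal O_\Sigma$ implies the axiom. Similarly, let $\mathcal O\models\mathrm{Trans}(R)$. Either $\mathcal O\models\exists R.\exists R.\top\sqsubseteq\bot$, or some unravelling has two consecutive edges labelled $R$, which forces $R\sqsubseteq^*T\sqsubseteq^*R$ for a transitive $T$. ∎

### 3.2 A 2ExpTime-algorithm

Let $\mathcal O'$ be an $\mathcal L_{\mathbf Q}$-ontology over $\Sigma$ whose role axioms are $\mathcal O_\Sigma$. We must decide whether *some* $E_n$ is satisfiable w.r.t. $\mathcal O'$. With transitive roles, (E3) can refer to infinitely many positions even in a finitely branching tree, and these must all be discarded by a common finite stage. We therefore record the stages. Positions continue to use the types of $\mathcal O$.

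**Definition 3.6.** The *registers* of a node $v$ in a tree tableau for $\mathcal O'$ are the positions at $v$ and the triples $(v,R,t)$ with $R$ old and uncounted. A *ranking* $\rho$ maps all registers to a linear order with greatest element $\infty$, subject to the following conditions.

- **(K1)** If $\lambda(v,w)\sqsubseteq^*R$, then $\rho(v,R,t)\ge\rho(w,t)$. If $\lambda(v,w)\sqsubseteq^*T\sqsubseteq^*R$ with $T$ transitive, then $\rho(v,R,t)\ge\rho(w,T,t)$.
- **(K2)** Each position $\pi$ at $v$ with $\rho(\pi)<\infty$ satisfies one of (E1)–(E4), where $X_n$ is read as the set of positions of rank below $\rho(\pi)$. In (E2), $z$ must be an $R$-neighbour. In (E3), the requirement on all $(z,s)$ is replaced by $\rho(v,R,s)<\rho(\pi)$.
- **(K3)** At the root $v$, we have $\rho(v,t)<\infty$ for all $t$.

A ranking is *finite* if it takes finitely many values.

**Lemma 3.7.** There is a number $\Delta$, exponential in the size of the input, such that:

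1. If a tree tableau for $\mathcal O'$ has a finite ranking, then its root satisfies some $E_m$.
2. If some $E_m$ is non-empty in a model $\mathcal I$ of $\mathcal O'$, then there is a tree tableau for $\mathcal O'$ of degree at most $\Delta$ with a finite ranking. It can be chosen so that every $E_n$ that is empty in $\mathcal I$ is empty in the induced interpretation.

The proof is in the appendix. Conditions (K1)–(K3) only compare registers of equal or adjacent nodes, so we can forget the ranks and keep the comparisons.

**Definition 3.8.** Take a tree tableau for $\mathcal O'$ of degree at most $\Delta$, with the children of each node numbered. Give each node two more registers, *bottom* and *top*. An *annotation* labels each node with a total preorder on its own registers and those of its parent, if it has one. We require that:

- the preorders agree on the registers of any node they share;
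- in each preorder, the bottom registers are least and the top registers are greatest;
- (K1)–(K3) hold, with top read as $\infty$.

A *thread* chooses one register at each node of a downward path, in a weakly increasing or weakly decreasing way. An annotated tableau is *good* if no thread has infinitely many strict steps. It is *regular* if it has finitely many subtrees up to isomorphism.

A finite ranking yields a good annotation. For regular trees there is a converse, also proved in the appendix. The idea of relaxing a boundedness condition to one that is exact on regular structures is known from finite satisfiability for two-way automata [2] and from constraints over the integers [4, 5, 10].

**Lemma 3.9.** Every regular good annotated tableau has a finite ranking.

**Theorem 3.10.** Given $\mathcal O_1\subseteq\mathcal O$ with $(\mathcal O,\mathrm{sig}(\mathcal O_1),\mathbf Q)$ admissible, it is 2ExpTime-complete to decide whether $\mathcal O$ is a conservative extension of $\mathcal O_1$ in $\mathcal L_{\mathbf Q}$. In particular, conservativity in $\mathcal{SIQ}$ is 2ExpTime-complete.

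*Proof.* Let $\Sigma=\mathrm{sig}(\mathcal O_1)$. By Lemma 3.5, the extension is conservative iff $\mathcal O_1\models\mathcal O_\Sigma$ and no $E_n$ is satisfiable w.r.t. $\mathcal O'=\mathcal O_1\cup\mathcal O_\Sigma$. The first test is in ExpTime.

For the second, note that the number $k$ of registers per node is exponential. There are doubly exponentially many ways to label a node and its children, and the local conditions on each can be checked in doubly exponential time. A Büchi automaton with $O(k)$ states can guess a thread with infinitely many strict steps along a branch. The complement has a deterministic parity automaton with $2^{O(k\log k)}$ states and $O(k)$ priorities [13].

The good annotated tableaux are thus recognised by a parity tree automaton of doubly exponential size with $O(k)$ priorities. Its emptiness can be tested in doubly exponential time, and if it accepts a tree, then it accepts a regular one [14]. By Lemmas 3.7 and 3.9, it accepts a tree iff some $E_n$ is satisfiable w.r.t. $\mathcal O'$.

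For $\mathcal{ALCQI}$-ontologies with all roles counted, Lemma 3.5 shows that our problem is conservativity with respect to $\mathcal{ALCQI}$ concept inclusions. This is 2ExpTime-hard [11]. ∎

### 3.3 Uniform interpolants

We use the following theorem of Blumensath, Otto and Weyer [1]. Given a monadic second-order (MSO) formula $\varphi(X,x)$ that is positive in $X$, it is decidable whether its least fixed point is reached within a uniformly bounded finite number of steps on all trees, finite or infinite.

**Theorem 3.11.** For admissible $(\mathcal O,\Sigma,\mathbf Q)$, it is decidable whether $\mathcal O$ has a uniform $\Sigma$-interpolant in $\mathcal L_{\mathbf Q}$. In particular, this is decidable for $\mathcal{SIQ}$.

*Proof.* By Lemma 3.5 and compactness, an interpolant exists iff, for some $n$,
$$\mathcal O_\Sigma\cup\{E_n\sqsubseteq\bot\}\models E_m\sqsubseteq\bot\quad\text{for all }m. \tag{$*$}$$
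The left-hand side is then an interpolant.

Let $\mathcal K$ be the MSO-definable class of good annotated tableaux for $\mathcal O'=\mathcal O_\Sigma$. Represent each position by an extra leaf. On a member of $\mathcal K$, let $\Psi(X)$ be the set of all positions if there is a $v$ such that $X$ contains every $(v,t)$. Otherwise, let $\Psi$ perform one step of Definition 3.3. On other trees, let $\Psi(X)=\emptyset$. This operator is monotone and MSO-definable, and quantifying over a subset of $X$ makes its definition positive. We claim that it is bounded iff $(*)$ holds for some $n$.

Assume $(*)$. If $E_n$ were empty in a member of $\mathcal K$, it would be empty in a regular member, as this property is MSO-definable. By Lemmas 3.9 and 3.7(1), this contradicts $(*)$. So $\Psi$ always reaches its fixed point within $n+1$ steps.

Now let $\Psi$ be bounded by $n$, and suppose that $(*)$ fails. Lemma 3.7 gives a member of $\mathcal K$ in which $E_n$ is empty and some $E_m$ is not. On this tree, the first $n+1$ stages of $\Psi$ are $X_1,\dots,X_{n+1}$. Hence $X_n=X_{n+1}$ and all $E_m$ are empty, a contradiction. ∎

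## 4 The Undecidability of Conservativity in $\mathcal{SHI}$

We now drop Condition 1 of Definition 3.1. As in the undecidability proofs of [9, 11], the old ontology describes a candidate solution to a combinatorial problem, and the extension asserts that the candidate has a defect. The difficulty is to compare distant parts of the candidate without nominals or ternary relations.

For this we adapt a device from [8], where alternating transitive super-roles cover just two consecutive steps of a path. There, number restrictions on these roles close the cells of a grid. We need no counting. The extension makes such roles sub-roles of an old role $R$, and can then demand a path $z_0,z_1,z_2,\dots$ with $(z_t,z_{t+2})\in R$. The even and the odd elements of this path act as two reading heads that move in step.

**Definition 4.1.** A *linear domino system* $\mathcal D$ consists of a finite set $D$, relations $H,V\subseteq D\times D$, and subsets $D_{\rm start},D_{\rm mark},D_{\rm end}$ of $D$. A *candidate* is a word $d_0\dots d_n$ with $d_0\in D_{\rm start}$, $d_n\in D_{\rm end}$, and $(d_i,d_{i+1})\in H$ for all $i<n$. A *defect* of it is a triple $(i,j,\ell)$ of natural numbers with
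$$i+\ell,\ j+\ell\le n,\qquad d_i\in D_{\rm start},\qquad d_j\in D_{\rm mark},\qquad (d_{i+\ell},d_{j+\ell})\notin V .$$
A *solution* is a candidate without defects.

**Lemma 4.2.** From a Turing machine $M$, one can compute a linear domino system with the following property. If $M$ does not halt on the empty tape, there is no solution. If it halts, the set of solutions is not regular, and in particular not empty.

*Proof.* We may assume that $M$ is deterministic, never moves left of its first cell, and makes at least two steps. For $m\ge3$, run $M$ on $m-1$ cells. The head disappears if it leaves them, and halted or headless configurations repeat. Concatenate the configurations, each preceded by $\#$, into an infinite word $s^m$ over an alphabet $\Gamma$. This word is determined by its prefix $\#\,(q_0,\square)\,\square^{m-2}$ and a recurrence
$$s_{i+m}=f(s_{i-1},s_i,s_{i+1}),$$
where $f$ does not depend on $m$ and $f(\cdot,\#,\cdot)=\#$. If $M$ halts, a halting state occurs in $s^m$ for all large $m$. Otherwise it occurs in no $s^m$.

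A domino is a window $(x,y,z)\in\Gamma^3$ with a *phase* in $\{0,\dots,4\}$. Phases $0,1,2$ require $y$ to be $\#$, $(q_0,\square)$ and $\square$, respectively. The relation $H$ requires consecutive windows to overlap, and allows the phase pairs $01,12,22,23,34,44$. The relation $V$ requires the middle symbol of the second domino to be the $f$-value of the first window. Start dominoes have phase $0$, and mark dominoes have phase $3$. End dominoes have phase $4$ and a halting state in the middle.

A candidate has one start domino, at index $0$, and one mark, at some index $m\ge3$.  It is a solution iff its middle symbols form a prefix of $s^m$. So there is no solution unless $M$ halts.

If $M$ halts, there are solutions for all large $m$, and they extend beyond index $2m$. If the solutions formed a regular set, we could pump one of them inside phase $2$. This would give a solution with its mark at some $m'>m$ and with $\#$ at index $m'+m$. But $s^{m'}$ has $\#$ only at multiples of $m'$. ∎

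**The old ontology.** Let $h,k$ range over $\{0,1\}$. The ontology $\mathcal O_1$ describes a backbone $c_0,c_1,\dots$ joined alternately by $N_0$ and $N_1$. Each $c_i$ has two leaves $p_i^0$ and $p_i^1$, one for each head. The role axioms are
$$\begin{gathered}
N_k\sqsubseteq U,\quad N_k^-\sqsubseteq U,\quad L_{0,k}^-\sqsubseteq U,\quad L_{1,k}\sqsubseteq U,\quad \mathrm{Trans}(U),\\
L_{h,k}^-\sqsubseteq S_{h,k},\quad N_k\sqsubseteq S_{h,k},\quad L_{h,1-k}\sqsubseteq S_{h,k},\quad\mathrm{Trans}(S_{h,k}),\\
U\sqsubseteq R,\quad U^-\sqsubseteq R,\quad S_{h,k}\sqsubseteq R,\\
R\sqsubseteq W,\quad W^-\sqsubseteq W,\quad\mathrm{Trans}(W).
\end{gathered}$$
The concept inclusions are
$$\begin{aligned}
&P_0\sqcap P_1\sqsubseteq\bot,\qquad A_d\sqcap A_e\sqsubseteq\bot&&(d\neq e), &&(1)\\
&B_k\sqcap A_d\sqsubseteq\exists L_{h,k}.(P_h\sqcap A_d)&&(d\in D), &&(2)\\
&B_k\sqcap A_d\sqsubseteq\exists N_k.\Big(B_{1-k}\sqcap\bigsqcup_{(d,e)\in H}A_e\Big)&&(d\notin D_{\rm end}). &&(3)
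\end{aligned}$$
Let $\Sigma=\mathrm{sig}(\mathcal O_1)$. We write $\mathit{Start}$ and $\mathit{Mark}$ for the disjunctions of the $A_d$ over $D_{\rm start}$ and $D_{\rm mark}$.

A candidate $w=d_0\dots d_n$ gives a model $\mathcal I_w$ of $\mathcal O_1$. For each $i\le n$, it has three elements $c_i,p^0_i,p^1_i$, all in $A_{d_i}$. With $k=i\bmod2$, we put $c_i$ into $B_k$, $p_i^h$ into $P_h$, $(c_i,p_i^h)$ into $L_{h,k}$, and $(c_i,c_{i+1})$ into $N_k$ if $i<n$. The other roles are the least relations satisfying the role axioms. In $\mathcal I_w$ we have
$$(p_i^h,p_j^h)\in R\quad\text{iff}\quad j=i+1. \tag{4}$$
Indeed, no $U$-pair ends in $P_0$ or begins in $P_1$, so $U$ and $U^-$ contribute no such pair. The roles $S_{1-h,k}$ do not touch $P_h$. The edges generating $S_{h,k}$ form the disjoint paths $p_i^h\,c_i\,c_{i+1}\,p_{i+1}^h$ with $i\equiv k\pmod 2$, truncated at the ends of $w$.

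**The extension.** Let $r$ range over the integers modulo $4$. The ontology $\mathcal O_2$ adds to $\mathcal O_1$ the role axioms
$$J_r\sqsubseteq T_r,\quad J_{r+1}\sqsubseteq T_r,\quad\mathrm{Trans}(T_r),\quad T_r\sqsubseteq R \tag{5}$$
and the concept inclusions
$$\begin{aligned}
&Y_h\sqsubseteq P_h\sqcap\exists R.Y_h, &&&&(6)\\
&Z_r\sqsubseteq P_0\sqcap\Big(\exists J_r.Z_{r+1}\sqcup\bigsqcup_{(d,e)\notin V}\big(A_d\sqcap\exists J_r.(P_1\sqcap A_e)\big)\Big)&&(r\text{ even}),&&(7)\\
&Z_r\sqsubseteq P_1\sqcap\exists J_r.Z_{r+1}&&(r\text{ odd}),&&(8)\\
&B_0\sqcap\mathit{Start}\sqsubseteq\exists W.\big(Y_0\sqcup Y_1\sqcup(Z_0\sqcap\mathit{Start}\sqcap\forall J_0.\mathit{Mark})\big).&&&&(9)
\end{aligned}$$
Axiom (9) asks for an infinite $R$-path among the leaves of one head, or else for a run of the two heads that finds a defect.

**Lemma 4.3.**

1. If $w$ is a solution, then there is an $\mathcal{ALC}$-concept $F_w$ over $\Sigma$ that is non-empty in $\mathcal I_w$ and satisfies $\mathcal O_2\models F_w\sqsubseteq\bot$.
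2. If there is no solution, then every model of $\mathcal O_1$ can be expanded to a model of $\mathcal O_2$ by interpreting the new symbols on the same domain.
3. If a candidate $w$ has a defect, then $\mathcal I_w$ can be so expanded.

*Proof.* **Part 1.** Let $w=d_0\dots d_n$. Define $G^h_{n+1}=\bot$ and, for $i\le n$,
$$G_i^h=P_h\sqcap A_{d_i}\sqcap\forall R.(\neg P_h\sqcup G_{i+1}^h).$$
Put
$$F_w=B_0\sqcap A_{d_0}\sqcap\forall W.\Big(\neg P_0\sqcup\bigsqcup_{i\le n}G_i^0\Big)\sqcap\forall W.\Big(\neg P_1\sqcup\bigsqcup_{i\le n}G_i^1\Big).$$
By (4), $p_i^h$ satisfies $G_i^h$ in $\mathcal I_w$, so $c_0$ satisfies $F_w$.

Suppose that $x$ satisfies $F_w$ in a model of $\mathcal O_2$. Let $z_0$ be the $W$-successor provided by (9). Every element reachable from $z_0$ along $R$ is a $W$-successor of $x$, so it lies in some $G_i^h$ if it lies in $P_h$. An $R$-step within $P_h$ leads from $G^h_i$ to $G^h_{i+1}$, and $G^h_{n+1}$ is empty. By (6), $z_0$ is therefore in neither $Y_0$ nor $Y_1$.

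Hence $z_0$ satisfies $Z_0\sqcap\mathit{Start}\sqcap\forall J_0.\mathit{Mark}$. Axioms (7) and (8) produce a sequence $z_0,z_1,\dots$ with
$$z_t\in P_{t\bmod2},\qquad (z_t,z_{t+1})\in J_{t\bmod4}.$$
It is infinite, or it ends with $z_{2\ell}\in A_d$ and $z_{2\ell+1}\in A_e$ for some $(d,e)\notin V$.

By (5), both $(z_t,z_{t+1})$ and $(z_t,z_{t+2})$ are in $R$. Choose $i,j$ with $z_0\in G_i^0$ and $z_1\in G_j^1$. By (1), $d_i\in D_{\rm start}$ and $d_j\in D_{\rm mark}$. Induction on $s$ gives
$$z_{2s}\in G^0_{i+s},\qquad z_{2s+1}\in G^1_{j+s},$$
with indices at most $n$. So the sequence is finite and $(i,j,\ell)$ is a defect of $w$, a contradiction.

**Part 2.** Take a model of $\mathcal O_1$. Interpret $Y_h$ as the set of elements that begin an infinite $R$-path inside $P_h$, with repetitions allowed. This satisfies (6).

Since $W$ is symmetric and transitive, it partitions the elements that have a $W$-successor into classes. By (2), every element of $B_0\sqcap\mathit{Start}$ lies in a class. If that class meets $Y_0$ or $Y_1$, then (9) holds there.

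In each other class that meets $B_0\sqcap\mathit{Start}$, choose one such element $c_0$. Follow (3) to obtain $c_0,c_1,\dots$ with dominoes $d_0,d_1,\dots$, stopping when an end domino appears. Choose leaves $p_i^h$ by (2). All these elements belong to the class of $c_0$. The axioms for $S_{h,k}$ and $U$ give
$$(p_i^h,p_{i+1}^h),\quad(p_i^0,p_j^1),\quad(p_j^1,p_i^0)\ \in\ R\qquad\text{for all }i,j. \tag{10}$$
The class avoids $Y_0$ and $Y_1$. Hence the sequence is finite, and no leaf is repeated within $P_0$ or within $P_1$. By (1), all chosen leaves are distinct.

The word $d_0\dots d_n$ is a candidate, so it has a defect $(i,j,\ell)$. For $0\le s\le\ell$, set
$$z_{2s}=p^0_{i+s},\qquad z_{2s+1}=p^1_{j+s}.$$
For $0\le t\le2\ell$, put $z_t$ into $Z_{t\bmod4}$ and $(z_t,z_{t+1})$ into $J_{t\bmod4}$. Having done this in every such class, let $T_r$ be the transitive closure of $J_r\cup J_{r+1}$.

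The paths $z_0\dots z_{2\ell+1}$ have no repetitions and lie in different classes. So $T_r$ contains only pairs of the forms $(z_t,z_{t+1})$ and $(z_t,z_{t+2})$. These are in $R$ by (10), which proves (5). Axioms (7) and (8) hold by construction, with the defect supplying the second disjunct of (7) at $z_{2\ell}$. Finally, $z_0$ witnesses (9) for its whole class, as its only $J_0$-successor is $z_1$.

**Part 3.** The model $\mathcal I_w$ is a single $W$-class, its leaves are distinct, and it satisfies (10). Leave the $Y_h$ empty and apply the last two paragraphs to the given defect. ∎

**Theorem 4.4.** Let $\mathcal L$ be any DL that contains $\mathcal{SHI}$ and whose axioms are expressible in first-order logic. The following problems are undecidable for $\mathcal L$, even if the input ontologies are in $\mathcal{SHI}$:

1. whether one ontology is a conservative extension of another;
2. whether an ontology is safe for a signature, and whether a given subset is a module;
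3. whether an ontology has a uniform interpolant for a signature.

Moreover, no algorithm computes an inclusion-minimal module of a given ontology for a given signature.

*Proof.* We reduce the halting problem, using the domino system of Lemma 4.2.

**Part 1.** If there is no solution, then $\mathcal O_2$ is a conservative extension of $\mathcal O_1$ by Lemma 4.3(2). If $w$ is a solution, then $F_w\sqsubseteq\bot$ follows from $\mathcal O_2$ but not from $\mathcal O_1$.

**Part 2.** Let $G$ be a fresh role name. Obtain $\mathcal O_3$ from the axioms (5)–(9) by adding the disjunct
$$\exists G.\bigsqcup_{\alpha\in\mathcal O_1}\mathrm{viol}(\alpha)$$
to the right-hand side of (9).

If there is no solution, then every interpretation of $\Sigma$ expands to a model of $\mathcal O_3$. For models of $\mathcal O_1$, this is Lemma 4.3(2). In any other interpretation, choose $X$ so that some $\mathrm{viol}(\alpha)$ is non-empty, let $G$ be the universal relation, and leave the other new symbols empty. The expansion changes no symbol of an ontology $\mathcal P$ with $\mathrm{sig}(\mathcal P)\cap\mathrm{sig}(\mathcal O_3)\subseteq\Sigma$. Hence $\mathcal O_3$ is safe for $\Sigma$.

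The added disjunct is empty in models of $\mathcal O_1$, so $\mathcal O_1\cup\mathcal O_3\models\mathcal O_2$. If there is a solution, $\mathcal P=\mathcal O_1$ therefore shows that $\mathcal O_3$ is not safe.

The statements on modules follow, because $\mathcal O_3$ is safe iff $\emptyset$ is a $\Sigma$-module, in which case it is the only minimal one.

**Part 3.** If there is no solution, then $\mathcal O_1$ is a uniform $\Sigma$-interpolant of $\mathcal O_2$.

Conversely, let $\mathcal U$ be any uniform $\Sigma$-interpolant, and let $w$ be a candidate. If $w$ is a solution, then $\mathcal U\models F_w\sqsubseteq\bot$, so $\mathcal I_w\not\models\mathcal U$. Otherwise $\mathcal I_w\models\mathcal U$, by Lemma 4.3(3) and since $\mathcal O_2\models\mathcal U$.

The domain of $\mathcal I_w$ consists of three copies of the indices of $w$, and its relations are MSO-definable in $w$. Thus "$\mathcal I_w\not\models\mathcal U$" is an MSO property of $w$. By Büchi's theorem [14], the set of solutions is regular, and by Lemma 4.2 it is empty. So an interpolant exists iff there is no solution. ∎

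## 5 Discussion

Satisfiability is ExpTime-complete for both $\mathcal{ALCQI}$ and $\mathcal{SHIQ}$ [15], but for modularity the two logics differ sharply. Non-conservativity in $\mathcal{SHIQ}$ is semi-decidable by enumerating consequences, so the reduction shows conservativity to be $\Pi^0_1$-complete. There is no computable bound on the size of a smallest new consequence. Approximations such as the locality conditions of [3] are therefore unavoidable, even for ontologies without nominals or counting.

In the reduction for conservativity, the role axioms are fixed, and all concept inclusions and the new consequence are in $\mathcal{ALC}$. The only axioms that prevent Theorem 3.10 from applying are the four inclusions $T_r\sqsubseteq R$. An extension of a $\mathcal{SHI}$-ontology that adds no new sub-roles of existing roles can always be checked exactly.

The results do not cover conservativity with unrestricted role hierarchies when either transitivity or inverse roles are absent, as in $\mathcal{ALCHIQ}$ and $\mathcal{SHQ}$. We have also not determined the complexity of the problem in Theorem 3.11.

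## Appendix

This appendix contains the two proofs deferred from Section 3.2.

### Proof of Lemma 3.7

**(Soundness)** By (K1) and induction along walks, $\rho(v,R,t)\ge\rho(z,t)$ for every $R$-successor $z$ of $v$ in the induced interpretation. By (K2) and induction on $j$, a position whose rank is the $j$-th smallest value, and is not $\infty$, lies in $X_j$. Part 1 now follows from (K3).

**(Unravelling)** Let $x\in E_m^{\mathcal I}$. Give each position of $\mathcal I$ as its rank the least $j\le m$ such that it is in $X_j$, or $\infty$ if there is none. Give $(y,R,t)$ the maximum rank of $(z,t)$ over the $R$-successors $z$ of $y$, or $0$ if there are none. Copy these values to the unravelling of $\mathcal I$ at $x$.

Condition (K1) holds because $\mathcal I\models\mathcal O_\Sigma$, (K2) holds by Definition 3.3, and (K3) holds by the choice of $x$. So we have a finite ranking, and it remains to reduce the degree.

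**(Pruning)** Let $b$ be the sum of the numbers in all number restrictions of $\mathrm{cl}(\mathcal O)$. Fix a node $v$, a type $t$ and an old role $S$. For an $S$-neighbour $z$ of $v$, let $\pi(z,s)$ be $(z,s)$ if $S$ is uncounted, and $(z,s,\mathrm{Inv}(S),v,t)$ otherwise.

Call a type $s$ *harmless* if $t\to_Ss$ and $s$ contains no $D$ with $(\leqslant n\,S\,D)\in t$. The *level* of $z$ is the maximum rank of $\pi(z,s)$ over harmless $s$, or $0$ if there is no harmless type.

Working downwards from the root, we keep the parent of each kept node $v$, together with:

1. witnesses for the existential and at-least restrictions in the $\mathcal O'$-type of $v$;
2. for all $t,S$, the $b+2$ $S$-neighbours of least level;
3. for all $t,S,s$, the $b+2$ $S$-neighbours $z$ for which $\pi(z,s)$ has greatest rank.

Ties are broken arbitrarily, and if there are fewer neighbours we keep them all. The result is a tree tableau for $\mathcal O'$ whose degree has an exponential bound $\Delta$.

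**(The ranking is preserved)** Only the cases (E2) and (E4) of (K2) could be affected. For uncounted $S$, a witness for (E2) at a position of rank $j$ is a neighbour of level below $j$, and item 2 keeps one.

Suppose that (E4) held for a position of rank $j$, but that a suitable map $\sigma$ exists after pruning. It must give a type that is not harmless to each non-exempt neighbour of level below $j$. There are at most $b$ such neighbours, as $\sigma$ meets the at-most restrictions. By item 2, every deleted $S$-neighbour $z$ therefore has level at least $j$. So it has a harmless type $s$ for which $\pi(z,s)$ has rank at least $j$. Extending $\sigma$ by these types contradicts (E4) in the unpruned tree.

**(Emptiness is preserved)** We show by induction on $j\le m$ that no position of rank above $j$ lies in $X_j$ in the interpretation induced by the pruned tree. This is trivial for $j=0$. For $j>0$, the corresponding position of $\mathcal I$ violates (E1)–(E4) with respect to the positions of rank below $j$. By the induction hypothesis and monotonicity, it suffices to show the same in the pruned tree.

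Condition (E1) is unchanged. For (E2), every $R$-successor in the induced interpretation is a copy of an $R$-successor in $\mathcal I$. For (E3), item 3 keeps a suitable neighbour.

For (E4), take a suitable map $\sigma$ on the unpruned neighbourhood, and a set $Y$ of at most $b$ neighbours witnessing its at-least restrictions. Treat the members $z$ of $Y$ that are to be deleted in turn. Among the $b+2$ neighbours kept by item 3 for $s=\sigma(z)$, some $z'$ is neither exempt nor in $Y$. The rank of $\pi(z',s)$ is at least that of $\pi(z,s)$. Give $z'$ the type $s$, replace $z$ by $z'$ in $Y$, and delete $z$. Afterwards, delete the other neighbours that are not kept. No type is used more often than before, and $Y$ still witnesses the at-least restrictions. The resulting map shows that (E4) is violated.

If $E_n$ is empty in $\mathcal I$, then $n<m$ and every node has a position $(v,t)$ of rank above $n$. So $E_n$ is empty in the induced interpretation. ∎

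### Proof of Lemma 3.9

Let each node have at most $k$ registers. Since the preorders agree where they overlap, we can work downwards and give the registers rational values that induce them. We use these values for comparisons.

**(Threads are bounded)** A thread with sufficiently many strict steps visits the same register at the roots of two isomorphic subtrees, with a strict step in between. Repeating this segment would contradict goodness. So there is a bound $B$ on the number of strict steps of a thread.

Let $d(\alpha)$ and $u(\alpha)$ be the largest numbers of strict steps on decreasing and increasing threads that start at the register $\alpha$. Both are at most $B$.

**(Chains are bounded)** A *chain* is a finite, weakly decreasing sequence of registers in which consecutive ones belong to equal or adjacent nodes. Put $f(-1)=0$ and $f(c)=k+kf(c-1)$.

*Claim.* Let a chain lie in the subtree of $v$, begin at a register $\alpha$ of $v$, and end at a register $\beta$ of $v$. If $d(\alpha)+u(\beta)\le c$, then the chain has at most $f(c)$ distinct values.

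We use induction on its length. Call a maximal segment that avoids $v$ an *excursion*. An excursion lies in the subtree of a single child, and it begins and ends at registers $\alpha',\beta'$ of that child. Since $\alpha\ge\alpha'$, we have $d(\alpha')\le d(\alpha)$, strictly if $\alpha>\alpha'$. Likewise $u(\beta')\le u(\beta)$, strictly if $\beta'>\beta$.

If some excursion has $\alpha'=\alpha$ and $\beta'=\beta$ in value, then it contains all values of the chain, and the induction hypothesis applies to it. Otherwise, every excursion has $d(\alpha')+u(\beta')\le c-1$, and so has at most $f(c-1)$ values. The registers of $v$ contribute at most $k$ values. An excursion contributes further values only if the registers just before and after it differ in value, which happens fewer than $k$ times. This proves the claim.

Every chain can be prolonged through top registers at its beginning and bottom registers at its end, so that it begins and ends at the root. Thus no chain has more than $f(2B)$ values.

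**(The ranking)** Let $\rho(\alpha)$ be the largest number of strict steps on a chain starting at $\alpha$. This map takes finitely many values. For registers of equal or adjacent nodes, $\alpha\ge\beta$ implies $\rho(\alpha)\ge\rho(\beta)$, and $\alpha>\beta$ implies $\rho(\alpha)>\rho(\beta)$. So $\rho$ induces the given preorders. With the common value of the top registers read as $\infty$, it is a finite ranking. ∎
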